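# A short proof of the invariable generation threshold for logarithmic permutations, including the critical cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brito, Fowler, Junge and Levy found the number of random permutations with strong $\alpha$-logarithmic cycle structure needed to invariably generate $S_n$, up to an ambiguity of one at a sequence of critical values of $\alpha$. We give a short, self-contained proof of their theorem. It uses no Fourier analysis, no theorem of Łuczak–Pyber type, no Feller coupling and no approximation theorem for logarithmic structures. One further random walk argument settles all the critical values.

## 1. Introduction

Permutations $\pi_1,\dots,\pi_m$ *invariably generate* $S_n$ if they generate it after each is replaced by an arbitrary conjugate.

Fix $\alpha>0$. Let $Z_1,Z_2,\dots$ be independent nonnegative integer-valued random variables satisfying the *strong $\alpha$-logarithmic condition*
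$$
|j\,\mathbb P(Z_j=1)-\alpha|\le c_1e(j),\qquad j\,\mathbb P(Z_j=l)\le c_l\,e(j)\quad(l\ge2),\tag{1}
$$
where $\sum_j e(j)/j<\infty$ and $\sum_l lc_l<\infty$. We take $e$ to be bounded and $\mathbb P(Z_j=0)>0$ for every $j$.

Let $\mu_n$ be the conjugation-invariant measure on $S_n$ whose cycle counts are distributed as $(Z_1,\dots,Z_n)$ conditioned on $\sum_{j\le n}jZ_j=n$. Poisson variables of means $\alpha/j$ give the Ewens measure, which is uniform when $\alpha=1$.

Let $m_\alpha$ be the least $m\ge2$ such that $m$ independent samples from $\mu_n$ invariably generate $S_n$ with probability bounded away from zero for all large $n$.

Three of these conventions (bounded $e$, positive $\mathbb P(Z_j=0)$, and large $n$) are absent from the formal definitions in [BFJL]. The theorem stated there is false if any one of them is dropped; see Section 7.

### Previous results

For uniform permutations, Łuczak and Pyber [LP] showed that boundedly many samples suffice. Pemantle, Peres and Rivin [PPR] showed that four suffice. Eberhard, Ford and Green [EFG] simplified that proof and showed that three do not. Put
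$$
h(\alpha)=\big\lceil(1-\alpha\log2)^{-1}\big\rceil\ \text{ if }\alpha<1/\log2,\qquad h(\alpha)=\infty\ \text{ otherwise}.
$$
The main theorem of Brito, Fowler, Junge and Levy [BFJL] is that $m_\alpha=h(\alpha)$ where $h$ is continuous, and $h(\alpha)\le m_\alpha\le h(\alpha)+1$ at its jumps. Their Question 1 asks for the value at the jumps.

Burnette [B] recently revisited the Ewens case. He found the limiting generation probabilities away from the jumps, and settled the first jump, $\alpha=1/(2\log2)$, with a sharp rate. He left the higher jumps open.

### What is new

**Theorem.** *Let $m\ge2$, and let $\pi_1,\dots,\pi_m$ be independent with law $\mu_n$.*

*(a) If $m(1-\alpha\log2)>1$, they invariably generate $S_n$ with probability bounded away from zero for all large $n$.*

*(b) If $m(1-\alpha\log2)\le1$, then with probability tending to $1$ there is a $k$ with $0<k<n$ such that each $\pi_i$ fixes a set of size $k$.*

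In case (b), suitable conjugates fix the same set and so generate an intransitive group. Hence
$$
m_\alpha=\big\lfloor(1-\alpha\log2)^{-1}\big\rfloor+1\ \text{ if }\alpha<1/\log2,\qquad m_\alpha=\infty\ \text{ otherwise}.
$$

Sections 2–5 prove the theorem except for the case of equality in (b). This already gives the whole main theorem of [BFJL]. Section 6 treats equality and shows that $m_\alpha=h(\alpha)+1$ at every jump.

The proof makes three simplifications.

1. **The group theory takes one paragraph.** To pass from transitivity to generation, [EFG], [BFJL] and [B] use a theorem of Łuczak–Pyber type: a typical sample lies in no transitive group other than $A_n$ or $S_n$. Proving this is the longest part of [BFJL]. We bypass it. If *every* sample has a power that is a cycle of prime length, then the condition that gives transitivity also gives primitivity.
2. **The lower bound is a direct count.** In [EFG] and [BFJL], a collision probability is bounded by integrating Riesz products over a torus. We bound it by looking at the highest scale on which two random selections differ.
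3. **The conditioning is removed by two elementary inequalities.** One deletes cycles and the other adds a long cycle. Both apply directly to every law satisfying (1).

Besides textbook probability, Sections 2–5 use only two classical facts.

* **Jordan's theorem** [DM, Theorem 3.3E]. A primitive subgroup of $S_n$ containing a cycle of prime length at most $n-3$ contains $A_n$.
* **Mertens' estimate** [HW, Theorem 427]. Over primes, $\sum_{p\le x}1/p=\log\log x+O(1)$.

**Notation.** The elements of a multiset $B$ of positive integers are its *parts*. We write $|B|$ for their number, $\Sigma B$ for their sum, and $L(B)$ for the set of sums of finite submultisets, including $0$. The multiset $B[x]$ consists of the parts at most $x$, and $B-j$ is $B$ with one copy of $j$ deleted.

The multiset of cycle lengths of $\pi$ is $\operatorname{type}(\pi)$. Thus $\pi$ fixes a set of size $k$ exactly when $k\in L(\operatorname{type}(\pi))$.

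Let $Z$ be the multiset with $Z_j$ copies of each $j$. Under $\mu_n$, the type is distributed as $Z[n]$ conditioned on $\Sigma Z[n]=n$. Superscripts denote independent copies. Implied constants may depend on $m$ and on the law of $Z$.

## 2. A criterion for invariable generation

**Lemma 1.** *Let $\pi_1,\dots,\pi_m\in S_n$. Suppose that there is no $k$ with $0<k<n$ such that each $\pi_i$ fixes a set of size $k$. Suppose also that each $\pi_i$ has a power that is a cycle of prime length at most $n-3$, and that $\pi_1$ is odd. Then $\pi_1,\dots,\pi_m$ invariably generate $S_n$.*

*Proof.* The hypotheses depend only on the conjugacy classes, so it suffices to show that $G=\langle\pi_1,\dots,\pi_m\rangle$ is $S_n$. By the first hypothesis, $G$ is transitive.

Suppose $G$ preserves a partition into blocks of size $b$, where $1<b<n$. Let $\sigma$ be a power of $\pi_i$ that is a $p$-cycle, with $p$ prime. If $\sigma$ moved a block, it would move at least $p$ blocks, and so at least $pb>p$ points. Hence $\sigma$ fixes every block, and its support, being a single orbit, lies in one block. Since $\pi_i$ commutes with $\sigma$, it preserves this support and therefore fixes this block. So every $\pi_i$ fixes a set of size $b$, a contradiction.

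Thus $G$ is primitive. It contains $A_n$ by Jordan's theorem, and it contains an odd permutation. ∎

## 3. The Poisson model

Let $X$ be the random multiset whose multiplicities are independent Poisson variables with means
$$
\lambda_j=\alpha\log(1+1/j),\qquad\text{so that}\qquad \frac{\alpha}{j+1}\le\lambda_j\le\frac\alpha j .
$$
Sums of these means telescope. In particular, $|X[k]|$ is distributed as a Poisson process of rate $\alpha$ observed at the times $\log(k+1)$.

**Lemma 2.** *If $\mathbb P(X\in\mathcal E_n)\to0$, then $\mathbb P(Z\in\mathcal E_n)\to0$. The same holds for $m$-tuples of independent copies. In particular, almost sure properties of $(X^1,\dots,X^m)$ hold almost surely for $(Z^1,\dots,Z^m)$.*

*Proof.* By (1), the total variation distance between $Z_j$ and $\mathrm{Poisson}(\lambda_j)$ is $O(e(j)/j+j^{-2})$, which is summable. Given $\delta>0$, choose $K$ so that these distances sum to at most $\delta$ over $j>K$.

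Choose finitely many values of $Z[K]$ with total probability at least $1-\delta$. For some $c>0$, the multiset $X[K]$ takes each of these values with probability at least $c$. By independence,
$$
\mathbb P(Z\in\mathcal E)\le2\delta+c^{-1}\,\mathbb P(X\in\mathcal E)
$$
for every measurable $\mathcal E$. This proves the claim, and the proof for $m$-tuples is identical. ∎

**Lemma 3.** *Let $R$ assign a set of integers $R(B)$ to each finite multiset $B$. For $x,y>0$,*
$$
\mathbb P\big(X[x]\text{ has a part }j\ge y\text{ with }j\in R(X[x]-j)\big)\le\frac\alpha y\,\mathbb E|R(X[x])| .
$$

*Proof.* A Poisson variable $Y$ of mean $\lambda$ satisfies $\mathbb P(Y=l)\le\lambda\,\mathbb P(Y=l-1)$ for $l\ge1$. So a given $j\in[y,x]$ is such a part with probability at most $\lambda_j\,\mathbb P(j\in R(X[x]))$. Sum over $j$, using $\lambda_j\le\alpha/y$. ∎

## 4. Common subset sums

Put $\rho=\alpha\log2$ and $I=L(X^1)\cap\dots\cap L(X^m)$. The hypothesis of part (a) of the theorem is $\rho<1-1/m$.

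**Proposition 4.** *If $\rho<1-1/m$, then $I$ is almost surely finite.*

*Proof.* Following [PPR], we discard samples with unusually many parts. Choose $a>\alpha$ with $m(1-a\log2)>1$. By the strong law, almost surely $|X^i[k]|\le a\log k$ for all $i$ and all large $k$.

Let $k\ge2$. If $k\in L(X)$ and $|X[k]|\le a\log k$, then the largest part $j$ in a representation of $k$ satisfies $j\ge k/(a\log k)$ and $k-j\in L(X[k]-j)$. Apply Lemma 3 with $R(B)=\{k-s:s\in L(B)\}$ when $|B|\le a\log k$, and $R(B)=\varnothing$ otherwise. Since $|L(B)|\le2^{|B|}$,
$$
\mathbb P\big(k\in L(X),\ |X[k]|\le a\log k\big)\le\frac{\alpha a\log k}{k}\,k^{a\log2}.
$$
The $m$th power of this bound is summable in $k$. The Borel–Cantelli lemma finishes the proof. ∎

**Proposition 5.** *If $\rho\ge1-1/m$, then $I$ is almost surely infinite.*

The plan is that of Maier and Tenenbaum [MT], as adapted in [EFG]: show that a difference set is dense, and then hit it with fresh parts. The simplification is in Step 1. Its device of singling out the largest parts on which selections differ is familiar from work on equal subset sums, such as [FGK].

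*Proof.* For $s\ge1$, call the interval $[2^{s-1},2^s)$ *level $s$*. Let $N_i(s)$ be the number of parts of $X^i$ below $2^s$. The $\lambda_j$ sum to $\rho$ on each level, so $N_1,\dots,N_m$ are independent random walks from $0$ with $\mathrm{Poisson}(\rho)$ steps.

Conditionally on these walks, which we denote by $N$, the parts may be sampled independently. A part on level $s$ equals a given $j$ in that level with probability
$$
\lambda_j/\rho\le3\cdot2^{-s}.\tag{2}
$$

For $t\ge1$, let $\Delta_t$ be the image of $\prod_i L(X^i[2^t-1])$ in $\mathbb Z^m/\mathbb Z(1,\dots,1)$. For $0\le r\le t$, write
$$
M_i(r)=N_i(t)-N_i(t-r)
$$
for the number of parts of $X^i$ on the top $r$ of the first $t$ levels. Define
$$
\Phi_t=\sum_{0\le r_1,\dots,r_m\le t}2^{-\max_i r_i+\sum_i(r_i-M_i(r_i))},
\qquad
\Psi_t=\sum_{i=1}^m\sum_{r=1}^t2^{1-r}M_i(r).
$$
Level $t-r+1$ contains at most $M_i(r)$ parts of $X^i$, so $\Sigma X^i[2^t-1]\le2^t\Psi_t$.

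**Step 1: the collision bound.** We show that
$$
\mathbb E\left[\frac{2^{(m-1)t}}{|\Delta_t|}\;\middle|\;N\right]\le3^{m-1}\Phi_t.\tag{3}
$$
Select each part below $2^t$ by a fair coin toss, and let $U_i$ be the sum selected from $X^i$. Repeat with new coins to get $U_i'$, and put $D_i=U_i-U_i'$.

Given the multisets, $(U_i)$ and $(U_i')$ define two independent, identically distributed elements of $\Delta_t$. By Cauchy–Schwarz they coincide with probability at least $1/|\Delta_t|$. Therefore
$$
\mathbb E\big[1/|\Delta_t|\;\big|\;N\big]\le\mathbb P(D_1=\dots=D_m\mid N).
$$

Given $N$, toss the coins before revealing the values of the parts. Let $t-r_i$ be the highest level on which the two selections from $X^i$ differ, with $r_i=t$ if they are identical. The selections then agree on the top $r_i$ levels. So a given vector $(r_1,\dots,r_m)$ occurs with probability at most $2^{-\sum_iM_i(r_i)}$.

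Given the coins as well, the $D_i$ are independent, and $D_i$ takes any given value with probability at most $3\cdot2^{r_i-t}$. This is trivial if $r_i=t$. Otherwise, reveal last a part on level $t-r_i$ that lies in exactly one selection, and use (2).

Now condition on one $D_i$ for which $r_i$ is largest. The other $m-1$ differences all equal it with probability at most
$$
3^{m-1}\,2^{\sum_ir_i-\max_ir_i-(m-1)t}.
$$
Summing over $(r_1,\dots,r_m)$ gives (3).

**Step 2: infinitely many dense scales.** We claim that almost surely
$$
\liminf_{t\to\infty}\,(\Phi_t+\Psi_t)<\infty.\tag{4}
$$
The case $\rho=1-1/m$ is proved in Section 6. Suppose here that $\rho>1-1/m$. Since $\max_ir_i\ge\frac1m\sum_ir_i$,
$$
\Phi_t\le\prod_{i=1}^m\sum_{r=0}^t2^{(1-1/m)r-M_i(r)}.
$$
For each $t$, the sequence $(M_i(r))_{r\le t}$ has the same law as $(N_i(r))_{r\le t}$. By the strong law, the series $\sum_r2^{(1-1/m)r-N_i(r)}$ and $\sum_r2^{-r}N_i(r)$ converge almost surely. Hence $\Phi_t+\Psi_t$ is tight. A tight sequence $Y_t$ has almost surely finite limit inferior, because $\mathbb P(\liminf Y_t>C)\le\liminf\mathbb P(Y_t>C)$. This proves (4).

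Condition on $N$, and choose a sequence of $t$ along which $\Phi_t+\Psi_t$ is bounded. By (3) and Fatou's lemma, $2^{(m-1)t}/|\Delta_t|$ has almost surely finite limit inferior along this sequence. So almost surely there is a positive integer $C$ such that, for infinitely many $t$,
$$
|\Delta_t|\ge2^{(m-1)t}/C\qquad\text{and}\qquad\Sigma X^i[2^t-1]\le C2^t\ \text{ for all }i.\tag{5}
$$

**Step 3: one more part in each multiset.** Fix $C$ and $t$, and put $k=C2^t$. Let $\mathcal F_t$ be the $\sigma$-field generated by the parts below $2^t$. Condition on $\mathcal F_t$, and suppose that (5) holds.

For each class in $\Delta_t$, choose a representative $(x_1,\dots,x_m)$ with $x_i\in L(X^i[2^t-1])\subseteq[0,k]$. For each integer $v\in(2k,3k]$, form the vector
$$
u=(v-x_1,\dots,v-x_m)\in(k,3k]^m.
$$
This gives $k|\Delta_t|$ distinct vectors.

For each such $u$, consider the event that, for every $i$, the multiset $X^i$ has exactly one part in $(k,3k]$, namely $u_i$. These events are disjoint and independent of $\mathcal F_t$, and each puts the corresponding $v$ in $I$. Each has probability at least $(3^{-\alpha}\alpha/(4k))^m$, since $\lambda_{u_i}\ge\alpha/(4k)$ and $\sum_{k<j\le3k}\lambda_j\le\alpha\log3$. Thus, whenever (5) holds,
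$$
\mathbb P\big(I\not\subseteq[0,2^t]\;\big|\;\mathcal F_t\big)\gg|\Delta_t|/k^{m-1}\ge C^{-m}.
$$

By Step 2, for each fixed $K$ we therefore have $\limsup_t\mathbb P(I\not\subseteq[0,K]\mid\mathcal F_t)>0$ almost surely. By Lévy's zero–one law, these conditional probabilities converge almost surely to the indicator of $\{I\not\subseteq[0,K]\}$. So this event has probability one for every $K$. ∎

## 5. From multisets to permutations

Since $e$ is bounded, $\mathbb P(Z_j\ne0)=O(1/j)$. Each $\mathbb P(Z_j=0)$ is positive, so $\inf_j\mathbb P(Z_j=0)>0$. By (1), there are therefore constants $d_l$ with
$$
j\,\mathbb P(Z_j=l)\le d_l\,\mathbb P(Z_j=0)\quad(j,l\ge1),\qquad d:=\sum_l l\,d_l<\infty.\tag{6}
$$

Given $n$, call a finite multiset $B$ *good* if the gap $g=n-\Sigma B$ satisfies:

* (i) $g>n/2$;
* (ii) $\mathbb P(Z_g=1)\ge\alpha/(2g)$;
* (iii) $B$ has a prime part that divides neither $g$ nor any other part of $B$.

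For good $B$, let $B^*$ be the partition of $n$ obtained by adding the part $g$. The map $B\mapsto B^*$ is injective.

Condition (iii) will supply the prime cycles for Lemma 1. Using such cycles with Jordan's theorem goes back to Dixon [D], and Unger [U] showed that almost all uniform permutations have one as a power.

**Lemma 6.** *For fixed $0<\varepsilon<1/2$, the multiset $Z[\varepsilon n]$ is good with probability at least $1-2d\varepsilon-o(1)$.*

*Proof.* By (6), $\mathbb E\,\Sigma Z[\varepsilon n]\le d\varepsilon n$. So (i) fails with probability at most $2d\varepsilon$. It remains to show that the probability that (i) holds while (ii) or (iii) fails tends to zero. By Lemma 2, we may prove this for $X[\varepsilon n]$ instead.

Condition (ii) is automatic for large $n$ if $e(j)\to0$. In general, let $H$ be the set of $g\in(n/2,n]$ violating it. Each such $g$ has $c_1e(g)\ge\alpha/2$, so the convergence of $\sum e(j)/j$ gives $|H|=o(n)$. Put $y=\sqrt{n(|H|+1)}=o(n)$. With probability $1-o(1)$, the multiset $X[\varepsilon n]$ has a part at least $y$. By Lemma 3 with $R(B)=\{n-\Sigma B-g:g\in H\}$, the probability that it has such a part and its gap lies in $H$ is at most $\alpha|H|/y=o(1)$.

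For (iii), put $y=\log^3n$. Mertens' estimate gives $\sum_{y\le p\le\varepsilon n}\lambda_p\to\infty$, so with probability $1-o(1)$ the multiset $X[\varepsilon n]$ has a prime part $p\ge y$. Let $R(B)$ be the set of prime factors of
$$
(n-\Sigma B)\prod_{j\in B}j
$$
when $\Sigma B<n$, and let $R(B)=\varnothing$ otherwise. Then $|R(B)|\le(|B|+1)\log_2n$. If (i) holds and (iii) fails, then $p\in R(X[\varepsilon n]-p)$, because deleting $p$ does not change the gap modulo $p$. Since $\mathbb E|X[\varepsilon n]|=O(\log n)$, Lemma 3 bounds the probability of this by $O(\log^2n/y)=o(1)$. ∎

**Lemma 7.** *For large $n$, the measure $\mu_n$ is well defined, and $\pi\sim\mu_n$ satisfies the following.*

*(a) Uniformly over families $\mathcal D$ of multisets that are closed under deleting parts,*
$$
\mathbb P(\operatorname{type}(\pi)\in\mathcal D)\ll\mathbb P(Z[n]\in\mathcal D).
$$

*(b) For fixed $0<\varepsilon<1/2$, uniformly over good $B$,*
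$$
\mathbb P(\operatorname{type}(\pi)=B^*)\gg_\varepsilon\mathbb P(Z[\varepsilon n]=B).
$$

Both devices in the proof are standard; compare [EFG, §2] and [B, §2].

*Proof.* Write $T=\Sigma Z[n]=\sum_{j\le n}jZ_j$. Deleting all copies of $j$ and using (6), we get
$$
\begin{aligned}
n\,\mathbb P(Z[n]\in\mathcal D,\ T=n)
&=\sum_{l\ge1}\sum_{j\le n}jl\;\mathbb P(Z_j=l,\ Z[n]\in\mathcal D,\ T=n)\\
&\le\sum_{l\ge1}l\,d_l\sum_{j\le n}\mathbb P(Z[n]\in\mathcal D,\ T=n-jl)\\
&\le d\;\mathbb P(Z[n]\in\mathcal D).
\end{aligned}\tag{7}
$$
In particular, $\mathbb P(T=n)\le d/n$.

Next let $B$ be good, with gap $g$. By (i), (ii) and $\mathbb P(Z_j\ne0)=O(1/j)$,
$$
\mathbb P(Z[n]=B^*)\ \ge\ \mathbb P(Z[\varepsilon n]=B)\,\mathbb P(Z_g=1)\prod_{\varepsilon n<j\le n}\mathbb P(Z_j=0)\ \gg_\varepsilon\ \frac{\mathbb P(Z[\varepsilon n]=B)}n.\tag{8}
$$
Sum (8) over good $B$, for one small fixed $\varepsilon$. Lemma 6 then gives $\mathbb P(T=n)\gg1/n$. Dividing (7) and (8) by $\mathbb P(T=n)\asymp1/n$ proves (a) and (b). ∎

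### Proof of part (b) of the theorem

The property that $m$ multisets have no common subset sum in $[1,n-1]$ is preserved by deleting parts. Applying Lemma 7(a) to one coordinate at a time gives
$$
\mathbb P\Big([1,n-1]\cap\bigcap_iL(\operatorname{type}(\pi_i))=\varnothing\Big)\ll\mathbb P\Big([1,n-1]\cap\bigcap_iL(Z^i)=\varnothing\Big).
$$
The right side tends to zero by Proposition 5 and Lemma 2. ∎

### Proof of part (a) of the theorem

Let $F$ be the event $\bigcap_iL(Z^i)=\{0\}$, and put $q=\mathbb P(F)$. We first check that $q>0$. By Proposition 4 and Lemma 2, there is a $K$ such that $\bigcap_iL(Z^i)\subseteq[0,K]$ with probability at least $1/2$. So, with probability at least $1/2$, the parts larger than $K$ give no common positive sum. Independently, and with positive probability, no $Z^i$ has a part at most $K$.

Fix a small $\varepsilon>0$ and put $B_i=Z^i[\varepsilon n]$. We claim that
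$$
\mathbb E\big[1_F\,(-1)^{|B_1|}\big]\to0.
$$
Indeed, $F$ can be approximated arbitrarily well in probability by an event $F'$ depending only on the parts up to some fixed $K'$. For such an event and large $n$,
$$
\big|\mathbb E\big[1_{F'}(-1)^{|B_1|}\big]\big|\le\prod_{K'<j\le\varepsilon n}\big|1-2\,\mathbb P(Z_j\text{ is odd})\big|.
$$
The product tends to zero, since the probabilities in it tend to zero and have divergent sum.

So the probability that $F$ holds and $n-|B_1|$ is even tends to $q/2$. Take $\varepsilon$ with $2md\varepsilon<q/4$. By Lemma 6, for large $n$ the following hold together with probability at least $q/4$:

* the $B_i$ have no common positive subset sum;
* every $B_i$ is good;
* $n-|B_1|$ is even.

Permutations of types $B_1^*,\dots,B_m^*$ then satisfy the hypotheses of Lemma 1. A fixed set of size at most $n/2$ avoids the long cycle, so its size lies in $L(B_i)$. Taking complements, we see that there is no common fixed-set size in $[1,n-1]$. If $p<n/2$ is the prime in (iii), raising the permutation to the product of its other cycle lengths gives a $p$-cycle. Finally, the first permutation has sign $(-1)^{n-|B_1|-1}=-1$.

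Summing Lemma 7(b) over these tuples $(B_1,\dots,B_m)$ shows that $\pi_1,\dots,\pi_m$ invariably generate $S_n$ with probability $\gg_\varepsilon q$. ∎

This completes the proof of the main theorem of [BFJL].

## 6. The critical case

It remains to prove (4) when $\rho=1-1/m$. In this case
$$
W(t)=\sum_iN_i(t)-(m-1)t
$$
is an integer-valued random walk whose steps have mean zero and finite positive variance. Let $0=\tau_0<\tau_1<\cdots$ be its strict ascending ladder times, so that $\tau_{k+1}$ is the first $t>\tau_k$ with $W(t)>W(\tau_k)$. We use the classical fact that, for such a walk, these times are almost surely finite and
$$
\mathbb P(\tau_1>x)=O(x^{-1/2});
$$
see [F, §XII.7 and §XVIII.5]. We show that $\Phi_{\tau_k}+\Psi_{\tau_k}$ is tight, which implies (4).

The $k$th *segment* is the list of steps of $(N_1,\dots,N_m)$ on the levels $\tau_{k-1}+1,\dots,\tau_k$. By the strong Markov property, the segments are independent and identically distributed. Call a string of $j$ consecutive segments *tame* if

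* it has at most $j^7$ levels, and
* for all $i$ and $\ell$, any $\ell$ consecutive levels in it contain at most $\ell+\sqrt j$ parts of $X^i$.

We have $\mathbb P(\tau_j>j^7)\le j\,\mathbb P(\tau_1>j^6)=O(j^{-2})$. Since $\rho<1$, there is a $\kappa>0$ with $\rho(e^\kappa-1)\le\kappa$, and then
$$
\mathbb P\big(\mathrm{Poisson}(\rho\ell)>\ell+\sqrt j\big)\le e^{\rho\ell(e^\kappa-1)-\kappa\ell-\kappa\sqrt j}\le e^{-\kappa\sqrt j}.
$$
Take a union bound over $i$ and over the intervals within the first $j^7$ levels. The first $j$ segments fail to be tame with probability $O(j^{-2}+j^{14}e^{-\kappa\sqrt j})=O(j^{-2})$. The same bound therefore holds for any specified $j$ consecutive segments.

Let $k\ge J\ge1$ and $t=\tau_k$. With probability $1-O(1/J)$, uniformly in $k$, the last $j$ of the first $k$ segments are tame for every $j\in[J,k]$. It suffices to bound $\Phi_t+\Psi_t$ on this event in terms of $J$ and $m$ alone.

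Consider a term of $\Phi_t$, and put $r=\max_ir_i$. Let $j\in[J,k]$ be least with $t-r\ge\tau_{k-j}$. Tameness gives
$$
r\le j^7,\qquad M_i(r)-M_i(r_i)\le r-r_i+\sqrt j .
$$
Also $W(t-r)-W(t)\le J-j$. For $j=J$, this holds because $W(t)$ is a running maximum. For $j>J$, we have $t-r<\tau_{k-j+1}$, so $W(t-r)\le W(\tau_{k-j})\le W(t)-j$.

The exponent of our term therefore satisfies
$$
\begin{aligned}
-r+\sum_i\big(r_i-M_i(r_i)\big)&\le(m-1)r-\sum_iM_i(r)+m\sqrt j\\
&=W(t-r)-W(t)+m\sqrt j\ \le\ J-j+m\sqrt j .
\end{aligned}
$$
Hence
$$
\Phi_t\le\sum_{j\ge J}(j^7+1)^m\,2^{J-j+m\sqrt j}<\infty .
$$
Finally, the top $r$ levels lie within the last $\min(k,r+J)$ segments. So $M_i(r)\le r+\sqrt{r+J}$, and
$$
\Psi_t\le m\sum_{r\ge1}2^{1-r}\big(r+\sqrt{r+J}\big)<\infty.
$$
This proves (4), and completes the proof of Proposition 5 and of the theorem. ∎

Taking $Z_j$ Poisson with mean $\alpha/j$, we have also shown that $\bigcap_{i\le m}L(Z^i)=\{0\}$ has positive probability exactly when $m(1-\alpha\log2)>1$. This answers the sumset half of Question 1 of [BFJL].

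## 7. Why the conventions are needed

Nothing in this section is used above. Burnette [B] already noted the first two points.

**Positivity of $\mathbb P(Z_j=0)$.** Condition (1) allows $\mathbb P(Z_j=0)=0$ for some $j$. Then every sample of degree $n>j$ has a $j$-cycle, and no number of samples invariably generates $S_n$.

**Large $n$.** The text of [BFJL] defines $m_\alpha$ by positive probability "as $n\to\infty$", but its displayed formula takes an infimum over all $n\ge2$. With that formula the value $2$ never occurs, since no pair invariably generates $S_6$. For the Ewens measure, the all-degree threshold is $\max(3,m_\alpha)$, because an $n$-cycle, an $(n-1)$-cycle and a transposition invariably generate $S_n$ [B, Proposition 5.4]. So our theorem determines that threshold too.

**Boundedness of $e$.** In [ABT], the source of condition (1), the function $e$ decreases to zero. Some such restriction is necessary. Take $\alpha<1$, and let $Z_j$ be Poisson with mean $\alpha/j$, except that $Z_{4^k}$ is Bernoulli with mean $k^{-2}$ for $k\ge2$. Then (1) holds with an unbounded $e$.

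For $n=4^k+1$, we have $\mathbb P(Z[n]=\{1,n-1\})\asymp k^{-2}n^{-\alpha}$. In any other possible partition of $n$, the Bernoulli parts total less than $n/3$. Given those parts, the Poisson parts must have a prescribed total exceeding $2n/3$, which has probability $O(1/n)$ by the computation in (7). Along these $n$, a sample from $\mu_n$ therefore has a fixed point with probability tending to one, and no fixed number of samples suffices.
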